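\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[hidelinks]{hyperref}
\usepackage{a4wide,amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\str#1{\mathbf{#1}}
\def\Fraisse{Fra\"{\i}ss\'e}
\def\Z{\mathbb Z}
\def\K{\mathcal K}
\DeclareMathOperator{\dom}{Dom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Coherent and incoherent extensions of partial automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that two-graphs have coherent EPPA (extension property for partial automorphisms), which answers a question of Evans, Hubi\v cka, Kone\v cn\'y and Ne\v set\v ril. The same holds for $n$-partite tournaments, but not for semigeneric tournaments. We then show that coherence can fail as badly as possible: there is an $\omega$-categorical structure with strong amalgamation, EPPA and ample generics whose automorphism group is torsion-free. The proofs adapt Kone\v cn\'y's method for antipodal metric spaces, which combines valuation functions with a group permuting an expanded language.
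\end{abstract}

\section{Introduction}
Let $\str A$ be a relational structure. A \emph{partial automorphism} of $\str A$ is an isomorphism between two of its induced substructures. Hrushovski~\cite{Hru} showed that every finite graph lies in a finite graph to which all its partial automorphisms extend. Siniora and Solecki~\cite{SS} studied a stronger property, in which the extensions also have to respect composition.

\begin{definition}
A class $\mathcal C$ of finite structures has \emph{EPPA} if every $\str A\in\mathcal C$ is a substructure of some $\str B\in\mathcal C$ such that each partial automorphism $\varphi$ of $\str A$ extends to an automorphism $\Theta(\varphi)$ of $\str B$. Such a $\str B$ is an \emph{EPPA-witness} for $\str A$. The class has \emph{coherent EPPA} if one can moreover arrange that $\Theta(\varphi'\varphi)=\Theta(\varphi')\Theta(\varphi)$ whenever the range of $\varphi$ equals the domain of $\varphi'$.
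\end{definition}

Both properties say something about the automorphism group of the corresponding homogeneous structure. EPPA means that the group contains a chain of compact subgroups with dense union~\cite{KR}, and it is the usual route to ample generics~\cite{HHLS,KR}. Coherent EPPA gives a dense locally finite subgroup~\cite{SS}.

Most proofs of EPPA can be made coherent. This is true of the Herwig--Lascar theorem~\cite{HL,SS}, of free amalgamation classes~\cite{HO,SS} and of the general theorems of Hubi\v cka, Kone\v cn\'y and Ne\v set\v ril~\cite{HKN}. There were three notable exceptions. Evans, Hubi\v cka, Kone\v cn\'y and Ne\v set\v ril~\cite{EHKN} proved EPPA for two-graphs and asked whether it can be made coherent. Hubi\v cka, Jahel, Kone\v cn\'y and Sabok~\cite{HJKS} proved EPPA for $n$-partite and for semigeneric tournaments, again without coherence. Our first theorem decides all three cases.

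\begin{theorem}\label{thm:main}
The class of finite two-graphs has coherent EPPA, and so does the class of finite $n$-partite tournaments for every $2\leq n\leq\omega$. The class of finite semigeneric tournaments does not have coherent EPPA.
\end{theorem}

The negative part is short and we claim little credit for it. It rests on the absence of involutions in the automorphism group of the semigeneric tournament, which, to our recollection, was noticed by Kwiatkowska, Sullivan and Winkel~\cite{KSW}. If algebraic closure is allowed, then similar examples are immediate: finite fields of characteristic $2$ have EPPA, but the involution of $\mathbb F_4$ does not extend to an involution of $\mathbb F_{16}$.

One might still expect that, for a relational class with strong amalgamation, the symmetries of finite EPPA-witnesses must give some automorphisms of finite order in the limit. Our second theorem shows that they need not give any.

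\begin{theorem}\label{thm:torsion}
For every non-empty set $P$ of primes there is a relational \Fraisse{} class $\K_P$ with strong amalgamation, in a finite language if $P$ is finite, whose limit $\str M_P$ is $\omega$-categorical and $2$-transitive, such that the following hold.
\begin{enumerate}
\item $\K_P$ has EPPA and $\Aut(\str M_P)$ has ample generics.
\item A finite group embeds into $\Aut(\str M_P)$ if and only if its order has no prime factor in $P$.
\item $\K_P$ does not have coherent EPPA, and $\Aut(\str M_P)$ has no dense torsion subgroup.
\end{enumerate}
In particular, if $P$ contains all primes, then $\Aut(\str M_P)$ is torsion-free.
\end{theorem}

Automorphisms of finite order which cannot be extended without raising their order were used before to study universality of automorphism groups, see Kubi\'s and Shelah~\cite{KS} and also~\cite{KSW}. The point here is that this can happen for all primes at once without destroying EPPA. The recent negative results of~\cite{BHK,Kon26} are of a different kind, as there EPPA itself fails.

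Our method comes from Kone\v cn\'y's paper on antipodal metric spaces~\cite{Kon}. To handle a class without automorphism-preserving completions, he expands the structures by data which decide the missing information, lets a group permute the expanded language so that no partial automorphism is lost, and forgets the expansion at the end. The data are \emph{valuation functions}, a device going back to~\cite{HO,EHKN}. We look at how partial automorphisms lift to such an expansion. For Theorem~\ref{thm:main} we make the lifts compatible with composition. For Theorem~\ref{thm:torsion} we design a class in which lifts always exist, but their order is forced to grow.

\section{Preliminaries}
Structures are written in bold and their vertex sets in normal font. All languages are relational, and $\Z_m$ denotes the integers modulo $m$. For \Fraisse{} classes, their limits and strong amalgamation we refer to~\cite{Mac}. A \Fraisse{} limit is $\omega$-categorical if its age has finitely many members of each size up to isomorphism.

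\begin{observation}\label{obs:order}
Let $\Theta$ be a coherent extension map from $\str A$ to $\str B$, and let $\varphi$ be an automorphism of a substructure $\str C$ of $\str A$ with $\varphi^m=\mathrm{id}_C$. Then $\Theta(\varphi)^m=\mathrm{id}_B$.
\end{observation}
\begin{proof}
The restriction of $\Theta$ to $\Aut(\str C)$ is a group homomorphism.
\end{proof}

\subsection{Ample generics}
A Polish group $G$ has \emph{ample generics} if, for every $n$, the action of $G$ on $G^n$ by simultaneous conjugation has a comeagre orbit.

An \emph{$n$-system} in a class $\mathcal C$ is a structure from $\mathcal C$ together with $n$ partial automorphisms. An \emph{embedding} of $(\str A,\varphi_1,\dots,\varphi_n)$ into $(\str B,\varphi'_1,\dots,\varphi'_n)$ is an embedding $f\colon\str A\to\str B$ with $f\varphi_i\subseteq\varphi'_if$ for all $i$. We call a system \emph{full} if all its partial automorphisms are automorphisms. If $\mathcal C$ has EPPA, then every system embeds into a full one.

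\begin{theorem}[{Kechris--Rosendal~\cite[Theorem~6.2]{KR}}]\label{thm:kr}
The automorphism group of the limit of a \Fraisse{} class $\mathcal C$ has ample generics if and only if the following hold for every $n$.
\begin{enumerate}
\item Any two $n$-systems embed into a common $n$-system.
\item Every $n$-system $\mathcal S$ has an extension $\mathcal S'$ such that any two extensions of $\mathcal S'$ can be amalgamated over $\mathcal S$.
\end{enumerate}
\end{theorem}

\subsection{Two-graphs and multipartite tournaments}
A \emph{two-graph} is a $3$-uniform hypergraph in which every four vertices span an even number of hyperedges. We view a graph on $A$ as a symmetric function $e\colon A^2\to\Z_2$ which vanishes on the diagonal. It \emph{represents} the two-graph whose hyperedges are the triples with $e(x,y)+e(y,z)+e(x,z)=1$. The following is standard, see~\cite{Sei}.

\begin{fact}\label{fact:switch}
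Every two-graph is represented by a graph. Graphs $e,e'$ on a non-empty set $C$ represent the same two-graph if and only if there is $s\colon C\to\Z_2$ with $e'(x,y)=e(x,y)+s(x)+s(y)$ for all $x,y$. The function $s$ is unique up to adding a constant.
\end{fact}

An \emph{$n$-partite tournament} is an orientation of a complete multipartite graph with at most $n$ parts. For $x,y$ in different parts we put $o(x,y)=1$ if the arc goes from $x$ to $y$, and $o(x,y)=0$ otherwise. Thus $o(x,y)+o(y,x)=1$ in $\Z_2$. An $\omega$-partite tournament is \emph{semigeneric} if
\[o(x,y)+o(x',y)=o(x,y')+o(x',y')\]
whenever $x,x'$ lie in one part and $y,y'$ lie in another.

\subsection{Blowing up bijections}\label{sec:blowup}
Fix a positive integer $N$. A \emph{frame} is a pair $(C,D)$ of sets such that $\emptyset\neq C\subseteq D$, $|D|=N$ and $|C|$ divides $N$. For each frame which we use, fix a bijection $\beta\colon C\times\{1,\dots,N/|C|\}\to D$ with $\beta(c,1)=c$. Define a retraction $r_C\colon D\to C$ by $r_C(\beta(c,i))=c$.

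Given frames $(C,D)$ and $(C',D')$ with bijections $\beta,\beta'$, and a bijection $\varphi\colon C\to C'$, the \emph{blow-up} of $\varphi$ is the bijection $\hat\varphi=\beta'\circ(\varphi\times\mathrm{id})\circ\beta^{-1}\colon D\to D'$. Directly from the definition,
\begin{equation}\label{eq:blow}
\varphi\subseteq\hat\varphi,\qquad r_{C'}\hat\varphi=\varphi r_C,\qquad \widehat{\varphi'\varphi}=\hat\varphi'\hat\varphi.
\end{equation}

\section{Two-graphs}
The goal of this section is the following proposition.

\begin{prop}\label{prop:two}
The class of finite two-graphs has coherent EPPA.
\end{prop}

\subsection{Motivation}
By Fact~\ref{fact:switch}, a non-empty partial automorphism of a two-graph has two lifts to a representing graph, given by $s$ and $s+1$. Each lift can be extended by flipping valuations on some pairs of vertices. If one only flips pairs which meet the domain, then the two lifts give different automorphisms of the witness, so one of them has to be chosen. A coherent choice would split a central extension of each $\Aut(\str C)$ by $\Z_2$, and these extensions need not split~\cite{Cam}.

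We avoid choosing. We will arrange that replacing $s$ by $s+1$ changes the flip on \emph{every} pair, and such a change will be invisible in the witness. To this end we enlarge the underlying set so that it retracts equivariantly onto every substructure, and we copy the flips along the retraction.

\subsection{Constructing the witness}
Fix a finite two-graph $\str A$, a graph $e$ representing it and a linear order on $A$. Let $D\supseteq A$ be a set of size $N=|A|!$. Then $(C,D)$ is a frame for every non-empty $C\subseteq A$.

A \emph{valuation function} is a map $\chi\colon D\to\Z_2$, and we write $[\chi]=\{\chi,\chi+1\}$. For $x,y\in D$ and valuation functions $\chi,\xi$ put
\[E\bigl((x,\chi),(y,\xi)\bigr)=\chi(y)+\xi(x).\]
The vertices of $\str B$ are all pairs $(x,[\chi])$ with $x\in D$. Three distinct vertices form a hyperedge if, after choosing representatives, the three values of $E$ between them sum to $1$. Changing one representative changes exactly two of these values, so the choice does not matter. Fixing all representatives turns $E$ into a graph which represents $\str B$, hence $\str B$ is a two-graph.

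For $x\in A$ put $\chi_x(y)=e(x,y)$ if $y\in A$ and $y<x$, and $\chi_x(y)=0$ otherwise. Then
\begin{equation}\label{eq:chi}
\chi_x(y)+\chi_y(x)=e(x,y)\qquad\text{for all }x,y\in A,
\end{equation}
so $x\mapsto(x,[\chi_x])$ is an embedding. We identify $\str A$ with its image.

Let $\psi$ be a permutation of $D$ and let $F\colon D^2\to\Z_2$ be symmetric. Define
\[\theta_\psi^F(x,[\chi])=(\psi(x),[\chi']),\qquad\text{where }\chi'(\psi(y))=\chi(y)+F(x,y).\]

\begin{observation}\label{obs:theta}
The map $\theta_\psi^F$ is an automorphism of $\str B$, and $\theta_\psi^{F+1}=\theta_\psi^F$. Moreover, $\theta_{\psi'}^{F'}\theta_\psi^F=\theta_{\psi'\psi}^{F''}$, where $F''(x,y)=F(x,y)+F'(\psi(x),\psi(y))$.
\end{observation}
\begin{proof}
The map $(x,\chi)\mapsto(\psi(x),\chi')$ is a bijection which commutes with adding the constant $1$ to $\chi$. It preserves $E$ because $F(x,y)+F(y,x)=0$. Replacing $F$ by $F+1$ replaces $\chi'$ by $\chi'+1$. The last statement follows by substitution.
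\end{proof}

\subsection{Extending partial automorphisms}
We extend the empty map by the identity. Let $\varphi\colon C\to C'$ be a non-empty partial automorphism of $\str A$, and let $\hat\varphi\colon D\to D$ be its blow-up. By Fact~\ref{fact:switch} there is $s\colon C\to\Z_2$ such that
\begin{equation}\label{eq:s}
e(\varphi(x),\varphi(y))=e(x,y)+s(x)+s(y)\qquad\text{for all }x,y\in C.
\end{equation}
For $x\in C$ and $y\in D$ put
\[f(x,y)=\chi_x(y)+\chi_{\varphi(x)}(\hat\varphi(y))+s(x).\]
If $x,y\in C$, then $f(x,y)+f(y,x)=0$ by~\eqref{eq:chi} and~\eqref{eq:s}. Hence the following function is well defined and symmetric:
\[F(x,y)=\begin{cases}
f(x,y)&\text{if }x\in C,\\
f(y,x)&\text{if }y\in C,\\
f(r_C(x),r_C(y))&\text{if }x,y\notin C.
\end{cases}\]
Put $\Theta(\varphi)=\theta_{\hat\varphi}^F$. Replacing $s$ by $s+1$ replaces $F$ by $F+1$, so by Observation~\ref{obs:theta} the automorphism $\Theta(\varphi)$ does not depend on the choice of $s$.

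For $x\in C$ and every $y\in D$ we have $\chi_x(y)+F(x,y)=\chi_{\varphi(x)}(\hat\varphi(y))+s(x)$. Thus $\Theta(\varphi)$ sends $(x,[\chi_x])$ to $(\varphi(x),[\chi_{\varphi(x)}])$, that is, it extends $\varphi$.

It remains to check coherence. Let $\varphi'\colon C'\to C''$ be another partial automorphism, with associated functions $s',f',F'$. The function $s''=s+s'\varphi$ satisfies~\eqref{eq:s} for $\varphi'\varphi$, so we may use it to compute the functions $f''$ and $F''$ which define $\Theta(\varphi'\varphi)$. By~\eqref{eq:blow},
\[f''(x,y)=f(x,y)+f'(\varphi(x),\hat\varphi(y))\qquad\text{for }x\in C,\ y\in D,\]
since the term $\chi_{\varphi(x)}(\hat\varphi(y))$ occurs twice on the right. This gives
\begin{equation}\label{eq:cocycle}
F''(x,y)=F(x,y)+F'(\hat\varphi(x),\hat\varphi(y))
\end{equation}
whenever $x$ or $y$ lies in $C$. If $x,y\notin C$, then $\hat\varphi(x),\hat\varphi(y)\notin C'$, and~\eqref{eq:blow} yields
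\[F'(\hat\varphi(x),\hat\varphi(y))=f'(\varphi r_C(x),\varphi r_C(y)).\]
So~\eqref{eq:cocycle} for $(x,y)$ is the same equation as~\eqref{eq:cocycle} for $(r_C(x),r_C(y))$, which we already have. Observation~\ref{obs:theta} now gives $\Theta(\varphi'\varphi)=\Theta(\varphi')\Theta(\varphi)$, and Proposition~\ref{prop:two} is proved.

\subsection{Remark}
Despite Proposition~\ref{prop:two}, the automorphism group of the generic two-graph does not have ample generics. Take the two-graph on six vertices with ten hyperedges on which $\mathrm{PSL}(2,5)$ acts $2$-transitively~\cite{Sei}, together with two generators of this group. Suppose that this $2$-system embeds into a system in which both maps fix a vertex $v$. Then $v$ is not one of the six vertices, and the pairs which form a hyperedge with $v$ give an invariant graph representing the six-vertex two-graph. By $2$-transitivity this graph is empty or complete, so there are $0$ or $20$ hyperedges, a contradiction. Hence the first condition of Theorem~\ref{thm:kr} fails.

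\section{Multipartite tournaments}
The idea is the same as for two-graphs. This time we use the retraction to copy the orientation.

\begin{prop}\label{prop:npart}
For every $2\leq n\leq\omega$, the class of finite $n$-partite tournaments has coherent EPPA.
\end{prop}

\subsection{Constructing the witness}
Let $\str A$ have non-empty parts $A_1,\dots,A_m$. Choose disjoint linearly ordered sets $D_i\supseteq A_i$ of size $N=|A|!$ and let $D$ be their union. Extend the orientation $o$ of $\str A$ arbitrarily to all pairs from different sets $D_i$.

The vertices of $\str B$ are all pairs $(x,\chi)$ with $x\in D_i$ for some $i$ and $\chi\colon D\setminus D_i\to\Z_2$. There is an arc from $(x,\chi)$ to $(y,\xi)$ if and only if $x$ and $y$ lie in different sets $D_i$ and
\[o(x,y)+\chi(y)+\xi(x)=1.\]
This is a multipartite tournament with $m$ parts, and we identify $\str A$ with its image under $x\mapsto(x,0)$.

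\subsection{Extending partial automorphisms}
For $C\subseteq A$ let $I(C)$ be the set of all $i$ with $C\cap D_i\neq\emptyset$. For $i\in I(C)$ the pair $(C\cap D_i,D_i)$ is a frame, and we write $r_C$ for the union of the corresponding retractions.

A partial automorphism $\varphi\colon C\to C'$ induces a bijection $I(C)\to I(C')$. Extend it to the permutation $\sigma$ of $\{1,\dots,m\}$ which is increasing outside $I(C)$. Let $\psi_\varphi$ be the permutation of $D$ which maps $D_i$ to $D_{\sigma(i)}$ by the blow-up of $\varphi$ if $i\in I(C)$, and by the increasing bijection otherwise. Then $\psi_\varphi$ extends $\varphi$, and $\psi_{\varphi'\varphi}=\psi_{\varphi'}\psi_\varphi$.

For $x\in D_i$ and $y\in D_j$ with $i\neq j$ define
\[o_C(x,y)=\begin{cases}
o(r_C(x),r_C(y))&\text{if }i,j\in I(C),\\
1&\text{if }j\notin I(C),\text{ and }i\in I(C)\text{ or }i<j,\\
0&\text{otherwise.}
\end{cases}\]
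This is an orientation, it agrees with $o$ on $C$, and $\psi_\varphi$ maps $o_C$ to $o_{C'}$ by~\eqref{eq:blow} and the choice of $\sigma$. The function $o+o_C$ is symmetric and vanishes on pairs from $C$. So for each $C$ we can fix a $\Z_2$-valued function $g_C$ on these ordered pairs such that
\[g_C(x,y)+g_C(y,x)=o(x,y)+o_C(x,y),\qquad g_C(x,y)=0\text{ whenever }x\in C.\]
Writing $\psi=\psi_\varphi$, we put
\[\Theta(\varphi)(x,\chi)=(\psi(x),\chi'),\qquad\text{where }\chi'(\psi(y))=\chi(y)+g_C(x,y)+g_{C'}(\psi(x),\psi(y)).\]
This is a bijection which permutes the parts. If it sends $(y,\xi)$ to $(\psi(y),\xi')$, then the equality $o_C(x,y)=o_{C'}(\psi(x),\psi(y))$ gives
\[\chi'(\psi(y))+\xi'(\psi(x))=\chi(y)+\xi(x)+o(x,y)+o(\psi(x),\psi(y)).\]
Hence $\Theta(\varphi)$ preserves arcs. For $x\in C$ it sends $(x,0)$ to $(\varphi(x),0)$. Finally, in $\Theta(\varphi')\Theta(\varphi)$ the two terms with $g_{C'}$ cancel, and what remains is $\Theta(\varphi'\varphi)$. This proves Proposition~\ref{prop:npart}.

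\subsection{Semigeneric tournaments}
\begin{prop}\label{prop:semi}
The class of finite semigeneric tournaments does not have coherent EPPA.
\end{prop}
\begin{proof}
Let $\str A$ have parts $\{a,b,c\}$ and $\{y\}$, with $o(a,y)=o(c,y)=1$ and $o(b,y)=0$. Let $\varphi$ exchange $a$ and $b$ and fix $c$. By Observation~\ref{obs:order}, coherent EPPA would give an involution $g\supseteq\varphi$ of a semigeneric tournament containing $\str A$. An involution cannot reverse an arc, so $y$ and $g(y)$ lie in the same part. Therefore
\[0=o(a,y)+o(c,y)=o(b,g(y))+o(c,g(y))=o(b,y)+o(c,y)=1,\]
a contradiction.
\end{proof}

\section{Classes with prescribed torsion}
Throughout this section, $P$ is a fixed non-empty set of primes.

\subsection{Motivation}
Suppose first that $P=\{2\}$. We give every pair $\{a,b\}$ a dial with four positions $0,1,2,3$, where the even positions belong to $a$ and the odd ones to $b$. Some of the other vertices are placed on this dial. The structure only remembers to which of $a,b$ their positions belong, and the differences of their positions.

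An automorphism which exchanges $a$ and $b$ turns the dial by an odd amount. If some vertex is placed on the dial, then it is moved by the square of the automorphism. In the \Fraisse{} limit every dial is occupied, so there are no involutions. A finite structure can still have many involutions, because most of its dials can be empty.

The class has no automorphism-preserving completions. If two vertices are placed on a dial and their difference is not given, then there are two possible values and no canonical one. Naming the positions removes the ambiguity, but it may also destroy the partial automorphism which exchanges $a$ and $b$. As in~\cite{Kon}, we recover it by allowing the names to be permuted.

\subsection{The class $\K_P$}
A \emph{cycle} on a set $A$ is a cyclic permutation $\gamma$ of a subset $\supp\gamma\subseteq A$ whose size belongs to $P$. We write $p=p(\gamma)$ for this size. Note that $\gamma^j$ makes sense for $j\in\Z_{p^2}$. If $\psi$ is an injective map defined on $\supp\gamma$, then $\gamma^\psi$ denotes the cycle $\psi\gamma\psi^{-1}$.

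\begin{definition}
A \emph{$P$-structure} $\str A$ consists of a set $A$ and, for every cycle $\gamma$ on $A$, a set $N_\gamma\subseteq A\setminus\supp\gamma$ with maps $\ell_\gamma\colon N_\gamma\to\supp\gamma$ and $d_\gamma\colon N_\gamma^2\to\Z_{p^2}$ such that for all $u,v,w\in N_\gamma$
\[d_\gamma(u,v)+d_\gamma(v,w)=d_\gamma(u,w)\qquad\text{and}\qquad\ell_\gamma(v)=\gamma^{d_\gamma(u,v)}(\ell_\gamma(u)).\]
The members of $N_\gamma$ are \emph{attached} to $\gamma$. We let $\K_P$ be the class of all finite $P$-structures.
\end{definition}

We view $\str A$ as a relational structure with a $(p+2)$-ary relation for each $p\in P$ and $j\in\Z_{p^2}$. It holds of $(a_1,\dots,a_p,u,v)$ if $\gamma=(a_1\,\dots\,a_p)$ is a cycle, $u,v\in N_\gamma$, $\ell_\gamma(u)=a_1$ and $d_\gamma(u,v)=j$. These relations determine all the data, and induced substructures correspond to restricting the data.

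\begin{lemma}\label{lem:obstruction}
Let $g$ be an automorphism of a $P$-structure and let $\gamma$ be a cycle of length $p$ such that $g$ agrees with $\gamma$ on $\supp\gamma$. Then $g^p(v)\neq v$ for every $v\in N_\gamma$.
\end{lemma}
\begin{proof}
Since $\gamma^g=\gamma$, the map $g$ preserves $N_\gamma$ and $d_\gamma$, and $\ell_\gamma(g(v))=\gamma(\ell_\gamma(v))$. Hence $j=d_\gamma(v,g(v))$ is congruent to $1$ modulo $p$. We have $d_\gamma(g^i(v),g^{i+1}(v))=j$ for every $i$, so $d_\gamma(v,g^p(v))=pj=p\neq0$ in $\Z_{p^2}$. On the other hand, $d_\gamma(v,v)=0$.
\end{proof}

A \emph{dial} for $\gamma$ is a set $T_\gamma$ with a free transitive action $t\mapsto t+j$ of $\Z_{p^2}$ and a map $\ell\colon T_\gamma\to\supp\gamma$ satisfying $\ell(t+1)=\gamma(\ell(t))$. Every cycle has a dial, and $\ell$ is always onto. A \emph{reading} of $\str A$ on $T_\gamma$ is a map $\rho_\gamma\colon N_\gamma\to T_\gamma$ such that
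\[\ell(\rho_\gamma(v))=\ell_\gamma(v)\qquad\text{and}\qquad\rho_\gamma(v)=\rho_\gamma(u)+d_\gamma(u,v)\qquad\text{for all }u,v\in N_\gamma.\]
Conversely, any map from a subset of $A\setminus\supp\gamma$ to a dial defines admissible data $N_\gamma,\ell_\gamma,d_\gamma$ by these two formulas.

\begin{observation}\label{obs:reading}
Every reading of a substructure of $\str A$ containing $\supp\gamma$ extends to a reading of $\str A$. In particular, $\str A$ has a reading on every dial for $\gamma$.
\end{observation}
\begin{proof}
We can assume that $N_\gamma\neq\emptyset$. Choose $u\in N_\gamma$, inside the substructure if possible. If $\rho_\gamma(u)$ is not yet defined, pick any value with $\ell(\rho_\gamma(u))=\ell_\gamma(u)$. Then put $\rho_\gamma(v)=\rho_\gamma(u)+d_\gamma(u,v)$.
\end{proof}

Suppose that $\str B_1,\str B_2\in\K_P$ intersect in a common substructure $\str A$. Suppose also that for every cycle $\gamma$ on $A$ we are given readings of $\str B_1$ and $\str B_2$ on the same dial which agree on $A$. We can then \emph{glue} the two structures to a $P$-structure on $B_1\cup B_2$ which contains both. A cycle on $A$ gets the union of its two readings, any other cycle on $B_1$ or on $B_2$ keeps its data, and nothing is attached to the remaining cycles.

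By Observation~\ref{obs:reading}, such readings always exist. Hence $\K_P$ is a \Fraisse{} class with strong amalgamation, and we denote its limit by $\str M_P$. There are finitely many $P$-structures on each finite set and only one on a two-element set, so $\str M_P$ is $\omega$-categorical and $2$-transitive.

\begin{prop}\label{prop:eppa}
The class $\K_P$ has EPPA.
\end{prop}
The proof takes up the next three subsections. Fix $\str A\in\K_P$.

\subsection{The expanded language}
Choose pairwise disjoint dials $T_\gamma$ and readings $\rho_\gamma$ for all cycles $\gamma$ on $A$, and let $T$ be the union of the dials. The expanded language has a symbol $R_t$ for each $t\in T$, which relates cycles to vertices. In $\str A$ we let $R_t(\gamma,v)$ mean that $v\in N_\gamma$ and $\rho_\gamma(v)=t$.

Let $\Gamma$ be the group of all pairs $(\psi,\lambda)$, where $\psi$ is a permutation of $A$ and $\lambda$ is a permutation of $T$ such that
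\[\lambda(T_\gamma)=T_{\gamma^\psi},\qquad\lambda(t+1)=\lambda(t)+1,\qquad\ell(\lambda(t))=\psi(\ell(t))\]
for all $\gamma$ and $t$. It permutes the language by $R_t\mapsto R_{\lambda(t)}$. The next lemma says that no partial automorphism has been lost.

\begin{lemma}\label{lem:lift}
For every partial automorphism $\varphi$ of $\str A$ there is $(\psi,\lambda)\in\Gamma$ such that $\psi$ extends $\varphi$ and
\[R_t(\gamma,v)\iff R_{\lambda(t)}(\gamma^\psi,\varphi(v))\]
whenever $t\in T_\gamma$ and $\supp\gamma\cup\{v\}\subseteq\dom(\varphi)$.
\end{lemma}
\begin{proof}
Let $\psi$ be any permutation of $A$ extending $\varphi$. For every cycle $\gamma$ we choose $t\in T_\gamma$ and $t'\in T_{\gamma^\psi}$ with $\ell(t')=\psi(\ell(t))$, and we put $\lambda(t+j)=t'+j$. Every such choice gives an element of $\Gamma$.

If $\supp\gamma\subseteq\dom(\varphi)$ and there is $u\in N_\gamma\cap\dom(\varphi)$, we take $t=\rho_\gamma(u)$ and $t'=\rho_{\gamma^\psi}(\varphi(u))$. This is allowed because $\varphi$ preserves the maps $\ell_\gamma$. Since $\varphi$ also preserves the maps $d_\gamma$, we get $\lambda(\rho_\gamma(v))=\rho_{\gamma^\psi}(\varphi(v))$ for every $v\in N_\gamma\cap\dom(\varphi)$. For all other cycles the choice is arbitrary. The equivalence follows, as $\varphi$ preserves both being attached and not being attached.
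\end{proof}

\subsection{Constructing the witness}
A \emph{slot} is a pair $s=(t,y)$, where $t\in T_\gamma$ for some $\gamma$ and $y\in A\setminus\supp\gamma$. We put $V(s)=\supp\gamma\cup\{y\}$. A \emph{valuation function for $x\in A$} assigns an element of $\Z_2$ to every slot $s$ with $x\in V(s)$.

Let $B$ be the set of all pairs $u=(x,\chi)$, where $\chi$ is a valuation function for $x$. We write $\pi(u)=x$ and $\chi^u=\chi$. A cycle $\delta$ on $B$ is \emph{transversal} if $\pi$ is injective on its support, in which case it projects to a cycle $\gamma=\delta^\pi$ on $A$. For such $\delta$, for $t\in T_\gamma$ and for $v\in B$ with $\pi(v)\notin\supp\gamma$ we put
\[R_t(\delta,v)\iff\sum_{u\in\supp\delta\cup\{v\}}\chi^u(t,\pi(v))=1.\]

We now forget the names of the positions. The set $T_\gamma$ is a dial for $\delta$, once we identify $\supp\delta$ with $\supp\gamma$ by $\pi$. Attach $v$ to $\delta$ if $R_t(\delta,v)$ holds for exactly one $t\in T_\gamma$, and use this $t$ as the reading of $v$. Nothing else is attached to any cycle. This defines $\str B\in\K_P$.

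For $x\in A$ define a valuation function $\chi_x$ as follows. If $(t,y)$ is a slot with $t\in T_\gamma$, then $\chi_x(t,y)=1$ if and only if $y=x$ and $R_t(\gamma,x)$ holds in $\str A$. On the vertices $(x,\chi_x)$, the sum above reduces to its term for $v$. So the map $x\mapsto(x,\chi_x)$ preserves and reflects every $R_t$, and hence it is an embedding $\str A\to\str B$. We identify $\str A$ with its image.

\subsection{Extending partial automorphisms}
Let $\varphi$ be a partial automorphism of $\str A$ and take $(\psi,\lambda)$ from Lemma~\ref{lem:lift}. For a slot $s=(t,y)$ put $s^*=(\lambda(t),\psi(y))$. The map $s\mapsto s^*$ permutes the slots, and $V(s^*)=\psi(V(s))$.

For each slot $s=(t,y)$, with $t\in T_\gamma$, we define a set $F_s\subseteq V(s)$ of \emph{flipping vertices}. Suppose that $y\in\dom(\varphi)$ and $\chi_y(s)\neq\chi_{\varphi(y)}(s^*)$. Then Lemma~\ref{lem:lift} shows that some $z\in\supp\gamma$ lies outside $\dom(\varphi)$, and we put $F_s=\{y,z\}$. In all other cases we put $F_s=\emptyset$. Define
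\[\theta(x,\chi)=(\psi(x),\chi'),\qquad\text{where }\chi'(s^*)=\begin{cases}\chi(s)+1&\text{if }x\in F_s,\\ \chi(s)&\text{otherwise.}\end{cases}\]

The map $\theta$ is a bijection of $B$ with $\pi\theta=\psi\pi$, so it permutes the transversal cycles. Every $F_s$ has even size, hence $R_t(\delta,v)$ holds if and only if $R_{\lambda(t)}(\delta^\theta,\theta(v))$ does. Thus $\theta$ preserves being attached and transforms the readings by $\lambda$. Since $(\psi,\lambda)\in\Gamma$, it follows that $\theta$ is an automorphism of $\str B$.

Let $x\in\dom(\varphi)$, let $\theta(x,\chi_x)=(\varphi(x),\chi')$, and let $s=(t,y)$ be a slot with $x\in V(s)$. If $x\neq y$, then $x\notin F_s$ and $\chi_x(s)=0=\chi_{\varphi(x)}(s^*)$. If $x=y$, then $x\in F_s$ if and only if $\chi_x(s)\neq\chi_{\varphi(x)}(s^*)$. In both cases $\chi'(s^*)=\chi_{\varphi(x)}(s^*)$. So $\theta$ extends $\varphi$, which proves Proposition~\ref{prop:eppa}.

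\subsection{Ample generics}
\begin{prop}\label{prop:ample}
The group $\Aut(\str M_P)$ has ample generics.
\end{prop}
\begin{proof}
We verify the conditions of Theorem~\ref{thm:kr}. By Proposition~\ref{prop:eppa}, every system extends to a full one. Two full systems embed into their disjoint union, in which no new attachments are made. This gives the first condition.

Given a system $\mathcal S$, extend it to a full system on a structure $\str A_0$. Add one new vertex and attach it to every cycle on $A_0$, using arbitrary dial positions. Then extend the result to a full system $\mathcal S'$ on a structure $\str A_1$. The sets $A_0\subseteq A_1$ are invariant, and every cycle on $A_0$ has an attached vertex in $A_1$.

Consider two extensions of $\mathcal S'$, on structures $\str B_1$ and $\str B_2$. We can assume that both are full. For every cycle $\gamma$ on $A_0$ choose a reading of $\str A_1$ and extend it to $\str B_1$ and to $\str B_2$. Use these readings to glue copies of $\str B_1$ and $\str B_2$ which intersect exactly in $A_0$, and call the result $\str B$. Note that $A_1\setminus A_0$ appears in $\str B$ twice.

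Let $g_1$ and $g_2$ be corresponding automorphisms of the two systems. They agree on $A_0$, so $g=g_1\cup g_2$ is a permutation of $B$ which preserves $B_1$ and $B_2$. The only data of $\str B$ which are not inherited from $\str B_1$ or $\str B_2$ are the values $d_\gamma(u,v)$, where $\gamma$ is a cycle on $A_0$ and $u,v$ lie on different sides. For $u\in B_1$ and $v\in B_2$ we have
\[d_\gamma(u,v)=d_\gamma^{\str B_1}(u,w)+d_\gamma^{\str B_2}(w,v),\]
where $w$ is any vertex of $\str A_1$ attached to $\gamma$. The maps $g_1$ and $g_2$ restrict to the same automorphism of $\str A_1$, which sends $w$ to a vertex attached to $\gamma^g$. Hence $g$ preserves these values too, and it is an automorphism of $\str B$. We have amalgamated the two extensions over $\str A_0$, and so over $\mathcal S$.
\end{proof}

\subsection{Finite subgroups}
\begin{prop}\label{prop:finite}
A finite group $H$ embeds into $\Aut(\str M_P)$ if and only if $|H|$ has no prime factor in $P$.
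\end{prop}
\begin{proof}
Suppose that $g\in\Aut(\str M_P)$ has order $p\in P$. Its restriction to a non-trivial orbit is a cycle $\gamma$ of length $p$. By the extension property of $\str M_P$, some vertex is attached to $\gamma$. This contradicts Lemma~\ref{lem:obstruction}. By Cauchy's theorem, the condition is therefore necessary.

Now assume that $|H|$ has no prime factor in $P$.

\begin{claim}
Let $H$ act by automorphisms on $\str A\in\K_P$, and let $\str A'\in\K_P$ extend $\str A$ by one vertex $v$. Then the action extends to some $\str A''\in\K_P$ containing $\str A'$ in which $v$ has trivial stabiliser.
\end{claim}

Let $\gamma$ be a cycle on $A$ and let $h\in H$ satisfy $\gamma^h=\gamma$. Then $h$ acts on $\supp\gamma$ as a power of $\gamma$, and hence trivially, because its order $r$ is coprime to $p$. For $u\in N_\gamma$ we have $r\cdot d_\gamma(u,h(u))=d_\gamma(u,u)=0$, so $d_\gamma(u,h(u))=0$. Thus the stabiliser of $\gamma$ changes neither a dial for $\gamma$ nor a reading on it. We can therefore choose a dial and a reading for one cycle in each $H$-orbit and transport them by $H$. This gives isomorphisms of dials $h\colon T_\gamma\to T_{\gamma^h}$ which form an action of $H$ and satisfy $h(\rho_\gamma(u))=\rho_{\gamma^h}(h(u))$. Extend each $\rho_\gamma$ to $\str A'$ by Observation~\ref{obs:reading}.

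Let $A''$ consist of $A$ and of distinct new vertices $h(v)$ for $h\in H$, with the obvious action. For a cycle $\gamma$ on $A$, attach $h(v)$ to $\gamma^h$ if and only if $v$ is attached to $\gamma$ in $\str A'$, and give it the reading $h(\rho_\gamma(v))$. A cycle which contains exactly one new vertex $h(v)$ equals $\gamma^h$ for a unique cycle $\gamma$ on $A'$ through $v$. We give it the image under $h$ of the data of $\gamma$. Nothing is attached to the other cycles. This defines an $H$-invariant $P$-structure which contains $\str A'$, proving the claim.

By amalgamation, a one-point extension of a substructure of $\str A$ can be enlarged to a one-point extension of $\str A$. Starting from the empty structure and applying the claim repeatedly, we can thus build a chain of finite $H$-structures whose union has the extension property for $\K_P$. The union is isomorphic to $\str M_P$, and $H$ acts on it faithfully.
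\end{proof}

\section{Conclusion}
It remains to collect the pieces.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Combine Propositions~\ref{prop:two}, \ref{prop:npart} and~\ref{prop:semi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torsion}]
The first two statements are Propositions~\ref{prop:eppa}, \ref{prop:ample} and~\ref{prop:finite}. For the third, pick $p\in P$. Let $\str A$ consist of the support of a cycle $\gamma$ of length $p$ and one further vertex, which is attached to $\gamma$, with no other attachments. Then $\gamma$ is a partial automorphism of $\str A$ of order $p$. By Lemma~\ref{lem:obstruction}, no extension of $\gamma$ to an automorphism of a $P$-structure containing $\str A$ has order $p$. So coherent EPPA fails by Observation~\ref{obs:order}.

Finally, regard $\str A$ as a substructure of $\str M_P$. The automorphisms which extend $\gamma$ form a non-empty open set. If one of them had finite order, then this order would be divisible by $p$, contrary to Proposition~\ref{prop:finite}. Hence no torsion subgroup is dense.
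\end{proof}

In all our examples, coherence is decided by a local question: does the automorphism group of a substructure lift, as a group, to a larger structure? We do not know whether a relational \Fraisse{} class with strong amalgamation and EPPA can pass this test and still fail to have coherent EPPA. Also, our torsion-free example needs relations of unbounded arity, and we do not know whether there is one in a finite relational language.

\end{document}
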